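\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\setlist[itemize]{label=$\triangleright$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\title[A short proof for a stochastic moving boundary problem]{A short proof of
well-posedness for a Stefan-type stochastic moving boundary problem}
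\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller-Ressel and M\"uller showed that a semilinear two-phase stochastic heat
equation with a non-linear Stefan condition has a unique maximal strong
solution. We give a short proof of this theorem, under slightly weaker
assumptions. In the norm of $H^1\cap W^{1,\infty}$ the equation with fixed
boundary obeys the same estimates as an It\^o equation with locally Lipschitz
coefficients. Plain Picard iteration therefore applies, and neither
interpolation theory nor maximal regularity is needed. A maximum principle
extends uniqueness to solutions whose profile is only $H^1$-continuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a moving boundary problem the domain of an equation is one of the unknowns.
The model case is Stefan's description of melting ice. The temperature solves a
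heat equation on either side of a point $x_*(t)$ and vanishes at that point,
whose speed is proportional to the jump of the temperature gradient. See
\cite{Lun} for the deterministic theory. Barbu and Da Prato \cite{BD} treated
additive noise. Kim, Zheng and Sowers \cite{KZS} treated a one-phase problem
with multiplicative colored noise, by shifting the interface to the origin and
estimating the heat kernel.

Much of the later interest comes from limit order books, where the phases are
the buy and sell orders and the interface is the price. With this application in
mind, Keller-Ressel and M\"uller \cite{KM} constructed a unique maximal strong
solution of a semilinear two-phase problem with a non-linear interface law. They
solve the shifted equation by a contraction in $H^2$. This calls for fractional
power spaces and Grisvard's description of them, for Lipschitz estimates of
Nemytskii operators on higher Sobolev spaces, and for a stochastic chain rule
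proved through Riemann sums. The same framework underlies \cite{Mue2}. Related
problems are solved in \cite{Mue1} (Robin conditions, by stochastic maximal
regularity) and in \cite{HK} (reflected equations with white noise on bounded
intervals).

The present paper reproves the theorem of \cite{KM}. We keep the shift of the
interface and the truncated mild equation, and change the rest as follows.

\begin{itemize}
\item The iteration converges in $H^1\cap W^{1,\infty}$, where the Lipschitz
  estimates are just the mean value theorem. In $H^2$ we only bound the
  iterates, and that bound is linear.
\item Interpolation theory is replaced by one observation: odd reflection of an
  $H^1$-function adds a Dirac mass to its derivative, which costs an integrable
  factor $t^{-3/4}$. A single linear estimate then yields existence, regularity
  and uniqueness, with the ordinary Gronwall lemma.
\item The stochastic chain rule is obtained from It\^o's product rule, by
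  shifting the test function.
\end{itemize}

One step has no counterpart in \cite{KM}. Uniqueness is stated there among
$H^1$-continuous solutions. The proof truncates a competing solution in the
$H^2$-norm, which presupposes that this norm is locally bounded. We reach the
stated class through the gradient bound of Section~\ref{ss:gradient}. That
subsection can be skipped if competitors are assumed to have locally bounded
gradients.

The individual devices are known. Bounding iterates in a strong norm while they
converge in a weak one is familiar from Kato's work \cite{Kato}. Picard iteration
in a norm which just controls the slope at the interface is used in \cite{HK},
and a state space embedded in $C^1$ is suggested in \cite[Remark~1.6]{Mue1}.
Shifted test functions appear in \cite{HK} and in Krylov's It\^o--Wentzell
formula \cite{Kry}, which is applied to moving boundaries in \cite{Mue1}. The
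gradient bound combines Kruzhkov's doubling of the space variable \cite{Kru,AC}
with the category argument known as Romanovski's lemma \cite{EV}. No result of
\cite{KM} is used. Its statement numbers refer to the arXiv version of July 2015.

\section{A stochastic moving boundary problem}

\subsection{Problem formulation}
Let $(\Omega,\cF,(\cF_t),\PP)$ satisfy the usual conditions and carry a
cylindrical Wiener process $W$ on $U=L^2(\R)$. The noise is $\xi=T_\zeta W$,
where $T_\zeta e=\int_\R\zeta(\cdot,y)e(y)\dd y$. We are given numbers
$\eta_\pm>0$ and functions $\mu_\pm\colon\R^3\to\R$, $\sigma_\pm\colon\R^2\to\R$
and $\varrho\colon\R^2\to\R$. By $\eta(x)$, $\mu(x,y,z)$ and $\sigma(x,y)$ we
mean the coefficient with index $+$ if $x>0$, and the one with index $-$ if
$x<0$. The problem is
\begin{equation}\label{eq:mbp}
\begin{aligned}
 \dd v_t&=\bigl[\eta(\cdot-x_*(t))\,v_t''+\mu(\cdot-x_*(t),v_t,v_t')\bigr]\dd t
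        +\sigma(\cdot-x_*(t),v_t)\dd\xi_t,\\
 \dot x_*(t)&=\varrho\bigl(v_t'(x_*(t)+),\,v_t'(x_*(t)-)\bigr),
 \qquad v_t(x_*(t))=0.
\end{aligned}
\end{equation}
Primes are space derivatives, taken separately on the two sides of the
interface. We write $\langle\cdot,\cdot\rangle$ for the scalar product of
$L^2=L^2(\R)$ and $\theta_qh=h(\cdot+q)$ for the shift, and we put
\[
 H^k=H^k(\R\setminus\{0\}),\quad H^1_0=\{u\in H^1(\R):u(0)=0\},\quad
 D=H^2\cap H^1_0,\quad \Gamma(q)=\theta_{-q}D .
\]

\begin{defn}\label{def:sol}
Let $x_0\in\R$, $v_0\in\Gamma(x_0)$, and let $\vartheta$ be a bounded stopping
time. An adapted process $(v,x_*)$ starting from $(v_0,x_0)$ is a
\emph{solution on $\lb0,\vartheta\rb$} if, almost surely,
\[
 v\in C([0,\vartheta];H^1(\R)),\qquad x_*\in C^1([0,\vartheta]),\qquad
 v_t\in\Gamma(x_*(t))\ \text{ for all }t\le\vartheta,
\]
and \eqref{eq:mbp} holds on $[0,\vartheta]$. The first line of \eqref{eq:mbp} is
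an integral equation in $L^2$, with a Bochner and an It\^o integral.

If $\tau$ is a predictable stopping time, announced by bounded stopping times
$\vartheta_k$, a \emph{local solution on $\lb0,\tau\lb$} is a process which is a
solution on every $\lb0,\vartheta_k\rb$.
\end{defn}

\begin{rmk}
This is \cite[Definition~2.1]{KM} for $H^1\oplus\R$-continuous processes, the
class in which that paper discusses uniqueness and maximality. As in
\cite[Section~5.1]{KM}, lifetimes are predictable and the interface equation is
read classically, with $\dot x_*$ continuous. Interfaces of locally unbounded
speed are not considered, there or here. We assume no bound in time on
$\|v_t''\|_{L^2}$ or $\|v_t'\|_\infty$. The later formulation
\cite[Definition~1.1]{Mue2} is narrower, since it requires $v''$ to be
$L^2$-continuous.
\end{rmk}

\subsection{Assumptions and main results}

\begin{ass}\label{a:coef}
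We have $\mu_\pm\in C^1$, $\sigma_\pm\in C^2$ and $\sigma_\pm(0,0)=0$. There are
$a\in L^2$ and constants $c_n$, $n\in\N$, such that for $x\ne0$ and
$|y|,|z|\le n$,
\begin{align*}
 |\mu|+|\mu_x|&\le a(x)+c_n(|y|+|z|), & |\mu_y|+|\mu_z|&\le c_n,\\
 |\sigma|+|\sigma_x|+|\sigma_{xx}|&\le a(x)+c_n|y|,
 & |\sigma_y|+|\sigma_{xy}|+|\sigma_{yy}|&\le c_n .
\end{align*}
The function $\varrho$ is locally Lipschitz.
\end{ass}

\begin{ass}\label{a:zeta}
For every $y$ we have $\zeta(\cdot,y)\in C^2(\R)$, and
$\sup_x\|\partial_x^i\zeta(x,\cdot)\|_{U}<\infty$ for $i=0,1,2$.
\end{ass}

These conditions follow from \cite[Assumptions~2.2, 2.3, 2.5, 2.6]{KM}. We have
dropped the Lipschitz continuity of the highest derivatives of $\mu_\pm$ and
$\sigma_\pm$, and the third derivative of $\zeta$. The next two theorems thus
contain \cite[Theorems~2.11 and~2.14]{KM}.

\begin{thm}[Maximal local solution]\label{thm:main}
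Suppose Assumptions~\ref{a:coef} and~\ref{a:zeta}, and let $x_0\in\R$ and
$v_0\in\Gamma(x_0)$. Then \eqref{eq:mbp} has a local solution $(v,x_*)$ on
$\lb0,\tau\lb$, for a predictable stopping time $\tau>0$. In particular,
$v\in C([0,\tau);H^1(\R))$ and $x_*\in C^1([0,\tau))$ almost surely. The solution
is unique and maximal: any local solution with the same data on an interval
$\lb0,\tilde\tau\lb$ satisfies $\tilde\tau\le\tau$ almost surely and coincides
with $(v,x_*)$ there.
\end{thm}

\begin{thm}[Global solution]\label{thm:global}
If moreover $\varrho$ and the sequence $(c_n)$ are bounded, then $\tau=\infty$
almost surely.
\end{thm}

\subsection{Overview of the proof}
For $q=x_*$ and $u=\theta_qv$, problem \eqref{eq:mbp} turns into the fixed
boundary problem
\begin{equation}\label{eq:fbp}
 \dd u_t=[Au_t+B(u_t)]\dd t+C(u_t,q_t)\dd W_t,\qquad \dot q_t=R(u_t),
\end{equation}
where $Au=\eta u''$ has domain $D$ and
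\begin{gather*}
 R(u)=\varrho\bigl(u'(0+),u'(0-)\bigr),\qquad B(u)=\mu(\cdot,u,u')+R(u)u',\\
 C(u,q)=\sigma(\cdot,u)\,\theta_qT_\zeta .
\end{gather*}
Solutions of \eqref{eq:fbp} are defined as in Definition~\ref{def:sol}, with
$D$ in place of $\Gamma(x_*(t))$. We construct them in
Section~\ref{s:existence} and prove their uniqueness in
Section~\ref{s:uniqueness}. Section~\ref{s:trafo} justifies the change of
variables and pastes the solutions together.

We work in the space $E$ of those $u\in H^1_0$ for which $u'$ is continuous on
$\R\setminus\{0\}$, has one-sided limits at $0$ and vanishes at $\pm\infty$. Its
norm is
\[
 \|u\|_E=\|u\|_{H^1}+\|u'\|_\infty .
\]
Then $D\hookrightarrow E\hookrightarrow H^1_0$ and
$\|u\|_\infty\le\|u\|_{H^1}$. All these spaces are separable, so by Pettis'
theorem measurability may be checked in $L^2$. The functionals $\|u'\|_\infty$
and $\|u\|_D$ (the latter set to $\infty$ off $D$) are lower semicontinuous on
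$H^1_0$. Constants $K$ and $K_n$ may change from line to line and may depend on
a fixed time horizon $T$.

\section{Solving the fixed boundary problem}\label{s:existence}

\subsection{The linear equation}
The operator $A$ is self-adjoint and non-positive. On the half-line $\R_\pm$ its
semigroup is given by $S_th=p_t*\bar h$, where $\bar h$ is the odd extension of
$h|_{\R_\pm}$ and $p_t$ is the centered Gaussian density of variance
$2\eta_\pm t$. Odd extension maps $H^1_0$ into $H^1(\R)$ and $D$ into $H^2(\R)$.
Hence $S$ is a strongly continuous contraction semigroup on $H^1_0$ and on $D$
as well.

\begin{lem}\label{lem:heat}
For $0<t\le T$,
\begin{gather*}
 \|S_th\|_E\le Kt^{-3/4}\|h\|_{L^2},\qquad
 \|S_th\|_E\le Kt^{-1/4}\|h\|_{H^1_0},\\
 \|S_th\|_D\le Kt^{-3/4}\|h\|_{H^1}.
\end{gather*}
\end{lem}

\begin{proof}
By scaling, $\|p_t\|_{L^1}$, $\|p_t\|_{L^2}$, $\|p_t'\|_{L^1}$ and
$\|p_t'\|_{L^2}$ are multiples of $1$, $t^{-1/4}$, $t^{-1/2}$ and $t^{-3/4}$.
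Young's inequality gives the first bound from $(S_th)'=p_t'*\bar h$, and the
second from $(S_th)'=p_t*\bar h'$. If $h\in H^1$, the distributional derivative
of $\bar h$ is $k\pm2h(0\pm)\delta_0$, with $k$ the even extension of
$h'|_{\R_\pm}$. So $(S_th)''=p_t'*k\pm2h(0\pm)p_t'$, and the third bound follows.
\end{proof}

For predictable processes $f$ and $g$ we set
\[
 \cL(f,g)_t=\int_0^tS_{t-s}f_s\dd s+\int_0^tS_{t-s}g_s\dd W_s .
\]

\begin{lem}\label{lem:linear}
Let $(V,V_1,V_2)$ be either $(E,L^2,H^1_0)$ or $(D,H^1,D)$. For $t\le T$,
\begin{equation}\label{eq:linear}
 \EE\sup_{s\le t}\|\cL(f,g)_s\|_V^8
 \le K\,\EE\int_0^t\Bigl(\|f_s\|_{V_1}^8+\|g_s\|_{\HS(U,V_2)}^8\Bigr)\dd s ,
\end{equation}
and $\cL(f,g)$ has a $V$-continuous version on $[0,t]$ if the right-hand side is
finite.
\end{lem}

\begin{proof}
Put $I_\alpha Y(t)=\int_0^ts^{\alpha-1}S_sY_{t-s}\dd s$. Suppose that
$\|S_s\|_{V_i\to V}\le Ks^{-r}$ and $\alpha-r>1/8$. Then H\"older's inequality
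gives $\sup_{s\le t}\|I_\alpha Y(s)\|_V\le K\|Y\|_{L^8(0,t;V_i)}$. Also,
$I_\alpha Y$ is $V$-continuous, by dominated convergence if $Y$ is continuous and
by density in general. Lemma~\ref{lem:heat} allows $r=3/4$ for $i=1$ and $r=1/4$
for $i=2$.

The drift term is $I_1f$. For the noise term take $\alpha=2/5$ and use the
factorization formula of \cite{DKZ} (see \cite[Section~5.3]{DZ}) in the Hilbert
space $V_2$:
\[
 \cL(0,g)=\frac{\sin\pi\alpha}{\pi}\,I_\alpha Y,\qquad
 Y_s=\int_0^s(s-r)^{-\alpha}S_{s-r}g_r\dd W_r .
\]
By the Burkholder--Davis--Gundy and Young inequalities,
\begin{align*}
 \EE\int_0^t\|Y_s\|_{V_2}^8\dd s
 &\le K\,\EE\int_0^t\Bigl(\int_0^s(s-r)^{-4/5}\|g_r\|_{\HS(U,V_2)}^2\dd r\Bigr)^4\dd s\\
 &\le K\,\EE\int_0^t\|g_s\|_{\HS(U,V_2)}^8\dd s . \qedhere
\end{align*}
\end{proof}

We also recall that mild solutions are weak solutions \cite[Section~6.1]{DZ}.
That is, for $f,g$ as in Lemma~\ref{lem:linear}, the process
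$u_t=S_tu_0+\cL(f,g)_t$ satisfies
\begin{equation}\label{eq:weak}
 \langle u_t-u_0,\phi\rangle
 =\int_0^t\bigl(\langle u_s,A\phi\rangle+\langle f_s,\phi\rangle\bigr)\dd s
 +\int_0^t\langle g_s\dd W_s,\phi\rangle,\qquad\phi\in D .
\end{equation}
Any $L^2$-continuous process which satisfies \eqref{eq:weak} up to a stopping
time equals $u$ up to that time. Indeed, the difference is pathwise a weak
solution of the heat equation with zero data.

\subsection{The coefficients}

\begin{lem}\label{lem:coef}
Let $n\in\N$, $u,\tilde u\in E$ and $q,\tilde q\in\R$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\|u\|_{H^1}\le n$, then $\|C(u,q)\|_{\HS(U,H^1_0)}\le K_n$.
\item If $\|u\|_E\le n$, then $|R(u)|+\|B(u)\|_{L^2}\le K_n$. If also $u\in D$,
  then
  \[
   \|B(u)\|_{H^1}+\|C(u,q)\|_{\HS(U,D)}\le K_n(1+\|u\|_D).
  \]
\item If $\|u\|_E,\|\tilde u\|_E\le n$, then
  \begin{multline*}
   |R(u)-R(\tilde u)|+\|B(u)-B(\tilde u)\|_{L^2}
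   +\|C(u,q)-C(\tilde u,\tilde q)\|_{\HS(U,H^1_0)}\\
   \le K_n\bigl(\|u-\tilde u\|_E+|q-\tilde q|\bigr).
  \end{multline*}
\end{enumerate}
\end{lem}

\begin{proof}
By Assumption~\ref{a:zeta}, the map $x\mapsto\zeta(x,\cdot)$ lies in
$W^{2,\infty}(\R;U)$. By Parseval's identity, the norm of $h\,\theta_qT_\zeta$ in
$\HS(U,H^k)$ is the $U$-valued $H^k$-norm of $x\mapsto h(x)\zeta(x+q,\cdot)$. So
Leibniz' rule gives, for $k\le2$,
\begin{align*}
 \|h\,\theta_qT_\zeta\|_{\HS(U,H^k)}&\le K\|h\|_{H^k},\\
 \|h\,(\theta_q-\theta_{\tilde q})T_\zeta\|_{\HS(U,H^1)}
 &\le K|q-\tilde q|\,\|h\|_{H^1}.
\end{align*}
We apply this to $h=\sigma(\cdot,u)$ and to differences of such functions. They
vanish at $0\pm$, because $\sigma_\pm(0,0)=0$. On each half-line,
\begin{align*}
 h'&=\sigma_x+\sigma_yu',\\
 h''&=\sigma_{xx}+2\sigma_{xy}u'+\sigma_{yy}(u')^2+\sigma_yu'',\\
 B(u)'&=\mu_x+\mu_yu'+\mu_zu''+R(u)u'' .
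\end{align*}
In (a) we have $|u|\le n$, so $|h|+|h'|\le K_n(a+|u|+|u'|)$. In (b) we also have
$|u'|\le n$. Hence $|R(u)|\le K_n$ and $|B(u)|\le K_n(a+|u|+|u'|)$, while
$|h''|+|B(u)'|\le K_n(a+|u|+|u'|+|u''|)$. In (c), the mean value theorem bounds
the increments of $\mu(\cdot,u,u')$, $h$ and $h'$ pointwise by
$K_n(|u-\tilde u|+|u'-\tilde u'|)$. Moreover
$|R(u)-R(\tilde u)|\le K_n\|u'-\tilde u'\|_\infty$ and
\[
 R(u)u'-R(\tilde u)\tilde u'=R(u)(u'-\tilde u')+(R(u)-R(\tilde u))\tilde u' .
\]
Taking $L^2$-norms proves all three claims.
\end{proof}

\subsection{Existence of local solutions}

\begin{prop}\label{prop:existence}
Let $(u_0,q_0)$ be a bounded $\cF_0$-measurable random variable in $D\times\R$.
Then \eqref{eq:fbp} has a solution with this initial value on
$\lb0,\vartheta\rb$, for some bounded stopping time $\vartheta>0$.
\end{prop}

\begin{proof}
Fix $T>0$ and an integer $n>\operatorname{ess\,sup}\|u_0\|_E$. The retraction
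$\pi u=u/\max(1,\|u\|_E/n)$ onto the ball of radius $n$ is $2$-Lipschitz on $E$,
and $\|\pi u\|_D\le\|u\|_D$. Starting from $(u^0_t,q^0_t)=(S_tu_0,q_0)$, define
\[
 u^{k+1}_t=S_tu_0+\cL\bigl(B(\pi u^k),C(\pi u^k,q^k)\bigr)_t,\qquad
 q^{k+1}_t=q_0+\int_0^tR(\pi u^k_s)\dd s ,
\]
and put
\[
 M_k(t)=\EE\sup_{s\le t}\|u^k_s\|_D^8,\qquad
 \Delta_k(t)=\EE\sup_{s\le t}\bigl(\|u^{k+1}_s-u^k_s\|_E+|q^{k+1}_s-q^k_s|\bigr)^8 .
\]
We combine \eqref{eq:linear} for $V=D$ with Lemma~\ref{lem:coef}(b), and
\eqref{eq:linear} for $V=E$ with Lemma~\ref{lem:coef}(c). For $t\le T$ this gives
\[
 M_{k+1}(t)\le K+K\int_0^tM_k(s)\dd s,\qquad
 \Delta_{k+1}(t)\le K\int_0^t\Delta_k(s)\dd s ,
\]
with $K\ge M_0(T)$ independent of $k$. By induction, $M_k(t)\le Ke^{Kt}$ and
$\Delta_k(T)\le\Delta_0(T)(KT)^k/k!$.

The second bound shows that the iterates converge in
$L^8(\Omega;C([0,T];E\times\R))$ to a fixed point $(u,q)$ of the iteration. The
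first bound, lower semicontinuity and Fatou's lemma give
$\EE\sup_{t\le T}\|u_t\|_D^8<\infty$. Lemma~\ref{lem:linear} with $V=D$, applied
to the fixed point equation, now shows that $u$ is $D$-continuous. Let
\begin{equation}\label{eq:exit}
 \vartheta=T\wedge\inf\{t:\|u_t\|_E\ge n\}>0 .
\end{equation}
Up to $\vartheta$ we have $\pi u=u$, so $q$ is $C^1$ with $\dot q=R(u)$. Since
$u$ is $D$-continuous, we may move $A$ from $\phi$ to $u$ in \eqref{eq:weak}.
This is \eqref{eq:fbp}.
\end{proof}

\section{Uniqueness for the fixed boundary problem}\label{s:uniqueness}

Gronwall's lemma identifies two solutions as long as their $E$-norms are bounded.
An $H^1$-continuous solution might, a priori, leave every ball of $E$ instantly.
We exclude this first. Since $\mu$ may grow arbitrarily fast in $u'$, we use a
maximum principle, which only sees points where the gradient is moderate.

\subsection{A gradient bound}\label{ss:gradient}

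\begin{lem}\label{lem:gradient}
Let $\eta>0$ be a constant and $\gamma\colon[0,\infty)\to(0,\infty)$ increasing.
Let $w\in C([0,T];H^1(\R))$ be such that $\ell(t)=\|w_t'\|_\infty$ is finite for
every $t$. Suppose that $|\partial_tw-\eta w''|\le\gamma(|w'|)$ in the sense of
distributions on $J\times\R$, for every open interval $J$ on which $\ell$ is
bounded. Then every $s<T$ has a right neighborhood on which $\ell$ is bounded.
\end{lem}

\begin{proof}
For $L\in\N$ let $r_L=2\eta/\gamma(L+3)$ and $\psi_L(r)=(L+2)r-r^2/r_L$. On
$[0,r_L]$,
\[
 (L+1)r\le\psi_L(r)\le(L+2)r,\qquad 0\le\psi_L'\le L+2,\qquad
 \eta\psi_L''=-\gamma(L+3).
\]
Define
\[
 d_L(t,x,y)=w_t(x)-w_t(y)-\psi_L(|x-y|),\qquad
 m_L(t)=\sup_{|x-y|\le r_L}d_L(t,x,y)\ge0 .
\]
The function $m_L$ is continuous. Also, $\ell(t)\le L$ implies $m_L(t)=0$, which
in turn implies $\ell(t)\le L+2$.

Let $O_L$ be the set of times at which $d_L\le0$ whenever $|x-y|=r_L$. Choose
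$\delta_L>0$ so that $\|w_t-w_s\|_\infty\le r_L/2$ for $|t-s|\le\delta_L$. If
$\ell(s)\le L$, then all such $t$ lie in $O_L$. Call an interval $I$ \emph{good}
if, for every $L$, the function $m_L$ is non-increasing on every interval
contained in $I\cap O_L$. The preceding remarks show that
\begin{equation}\label{eq:good}
 [s,t]\text{ good},\quad \ell(s)\le L,\quad t-s\le\delta_L
 \qquad\Longrightarrow\qquad \ell(t)\le L+2 .
\end{equation}
It therefore suffices to prove that $[0,T]$ is good.

\emph{Step 1: an open interval $J$ on which $\ell$ is bounded is good.}
Let $[s,t]\subset J\cap O_L$ and $d=d_L$. On $Q=\{(x,y):0<|x-y|<r_L\}$,
\[
 \partial_td-\eta\Delta d\le\gamma(|w'(x)|)+\gamma(|w'(y)|)-2\gamma(L+3).
\]
Where $|\nabla d|\le1$ we have $|w'(x)|,|w'(y)|\le L+3$, so the right-hand side
is non-positive. Elsewhere it is at most $c=2\gamma(\sup_J\ell)$. Thus
$\partial_td-\eta\Delta d\le c|\nabla d|$, and both sides are bounded functions.

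Let $m>m_L(s)$. The function $e=(d-m)_+$ vanishes at time $s$. It has compact
support in $[s,t]\times Q$, because $d\le0$ on $\partial Q$ and $w$ tends to $0$
at infinity uniformly in time. Testing the inequality with $e$ gives
\[
 \tfrac12\tfrac{\mathrm d}{\mathrm dt}\|e\|^2
 \le-\eta\|\nabla e\|^2+c\|\nabla e\|\,\|e\|\le\tfrac{c^2}{4\eta}\|e\|^2 ,
\]
with norms in $L^2(Q)$. Hence $e=0$, and so $m_L(t)\le m_L(s)$.

\emph{Step 2: $[0,T]$ is good.}
Let $N$ be the set of points of $(0,T)$ without a good neighborhood. It is closed
in $(0,T)$. By compactness and the continuity of $m_L$, every interval whose
interior misses $N$ is good. The union of two adjacent good closed intervals is
good, so $N$ has no isolated points.

Suppose that $N\ne\emptyset$. The closed sets $\{\ell\le L\}$ cover $N$. By
Baire's theorem there are an $L$ and an open interval $J$, of length at most
$\delta_L$, with $\emptyset\ne J\cap N\subset\{\ell\le L\}$. Pick $t_1<t_2<t_3$
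in $J\cap N$. For $t\in[t_1,t_3]$ let $s$ be the last point of $N$ in $[t_1,t]$.
Then $[s,t]$ is good, and $\ell(t)\le L+2$ by \eqref{eq:good}. By Step~1 the
interval $(t_1,t_3)$ is good, which contradicts $t_2\in N$. Hence $N=\emptyset$.
\end{proof}

\begin{lem}\label{lem:right}
Let $(u,q)$ solve \eqref{eq:fbp} on $\lb0,\vartheta\rb$. Almost surely, every
$s<\vartheta$ has a right neighborhood on which $\|u_t\|_E$ is bounded.
\end{lem}

\begin{proof}
By $H^1$-continuity and stopping we may assume that $\|u\|_{H^1}$ is bounded on
$\rb0,\vartheta\rb$. Then $Z=\cL(0,\one_{\rb0,\vartheta\rb}C(u,q))$ is
$E$-continuous, by Lemmas~\ref{lem:coef}(a) and~\ref{lem:linear}. Up to
$\vartheta$, the difference $u-Z$ is $H^1_0$-continuous, lies in $E$ at every
time, and satisfies \eqref{eq:weak} with $f=B(u)$ and $g=0$.

Fix a path, and let $w$ be the odd extension of $(u-Z)|_{\R_\pm}$. In
\eqref{eq:weak} take $\phi=(\chi-\chi(-\,\cdot))\one_{\R_\pm}$ with
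$\chi\in C_c^\infty(\R)$. This shows that $\partial_tw-\eta_\pm w''$ is the odd
extension of $B(u)|_{\R_\pm}$, on every time interval on which $w'$ is bounded.
The functions $u$, $Z'$, $R(u)=\dot q$ and $\mu(\cdot,0,0)\in H^1$ are bounded
along the path. By Assumption~\ref{a:coef}, $|B(u)|\le\gamma(|w'|)$ on $\R_\pm$
for some increasing $\gamma$. Now apply Lemma~\ref{lem:gradient}, for both signs.
\end{proof}

\subsection{Pathwise uniqueness}

\begin{prop}\label{prop:unique}
Two solutions $(u,q)$ and $(\tilde u,\tilde q)$ of \eqref{eq:fbp} on
$\lb0,\vartheta\rb$ with the same initial value are indistinguishable.
\end{prop}

\begin{proof}
Consider the stopping times
\begin{align*}
 \varsigma&=\vartheta\wedge\inf\{t:(u_t,q_t)\ne(\tilde u_t,\tilde q_t)\},\\
 \varsigma_n&=\vartheta\wedge\inf\{t>\varsigma:\|u_t\|_E\vee\|\tilde u_t\|_E>n\}.
\end{align*}
Up to $\varsigma_n$, the difference $u-\tilde u$ satisfies \eqref{eq:weak} with
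zero initial value and with the bounded processes
\[
 f=\one_{\rb\varsigma,\varsigma_n\rb}\bigl(B(u)-B(\tilde u)\bigr),\qquad
 g=\one_{\rb\varsigma,\varsigma_n\rb}\bigl(C(u,q)-C(\tilde u,\tilde q)\bigr).
\]
So it equals $\cL(f,g)$ up to that time. The function
\[
 \Delta(t)=\EE\sup_{s\le t\wedge\varsigma_n}
 \bigl(\|u_s-\tilde u_s\|_E+|q_s-\tilde q_s|\bigr)^8
\]
is bounded, and $\Delta(t)\le K_n\int_0^t\Delta(s)\dd s$ by \eqref{eq:linear} and
Lemma~\ref{lem:coef}(c). Hence $\Delta=0$, which means that
$\varsigma_n=\varsigma$ almost surely, for every $n$. On
$\{\varsigma<\vartheta\}$, however, Lemma~\ref{lem:right} gives
$\varsigma_n>\varsigma$ for large $n$. Thus $\varsigma=\vartheta$ almost surely.
\end{proof}

\section{Transformation from moving to fixed boundary}\label{s:trafo}

\subsection{Stochastic chain rule}

\begin{lem}\label{lem:chain}
On $\lb0,\vartheta\rb$, let $v$ be adapted and $H^1(\R)$-continuous with
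$\dd v=f\dd t+g\dd W$ in $L^2$, and let $q$ be a real adapted process with $C^1$
paths. Then $\theta_qv$ is $H^1(\R)$-continuous, and in $L^2$
\[
 \dd(\theta_{q_t}v_t)=\theta_{q_t}(f_t+\dot q_tv_t')\dd t+\theta_{q_t}g_t\dd W_t .
\]
\end{lem}

\begin{proof}
The shifts form a strongly continuous group of isometries of $L^2$ and of
$H^1(\R)$. This gives the continuity, and the existence of the integrals. For
$\phi\in C_c^\infty(\R)$, the adapted process $\phi_t=\theta_{-q_t}\phi$ has
$C^1$ paths in $L^2$, with derivative $-\dot q_t\phi_t'$. It\^o's product rule
and an integration by parts give
\[
 \dd\langle\theta_{q_t}v_t,\phi\rangle=\dd\langle v_t,\phi_t\rangle
 =\langle f_t+\dot q_tv_t',\phi_t\rangle\dd t+\langle g_t\dd W_t,\phi_t\rangle .
\]
Move the shift back to the first argument, and let $\phi$ run through a countable
set which is dense in $L^2$.
\end{proof}

Apply the lemma to $(v,x_*)$ and, conversely, to $(u,-q)$. It shows that
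$(v,x_*)$ solves \eqref{eq:mbp} on $\lb0,\vartheta\rb$ if and only if
$(u,q)=(\theta_{x_*}v,x_*)$ solves \eqref{eq:fbp} there.

\subsection{Completing the proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat \eqref{eq:fbp} with the initial value
$(\theta_{x_0}v_0,x_0)$. Let $\cT$ be the set of bounded stopping times
$\vartheta$ for which a solution exists on $\lb0,\vartheta\rb$. It contains $0$.
By Proposition~\ref{prop:unique}, any two solutions agree on their common
interval. They can therefore be pasted, and $\cT$ is closed under maxima. It
follows that $\tau=\operatorname{ess\,sup}\cT$ is the almost sure limit of an
increasing sequence $(\vartheta_k)$ in $\cT$.

We claim that $\vartheta<\tau$ almost surely, for every $\vartheta\in\cT$. Let
$\Omega_j=\{\|u_\vartheta\|_D+|q_\vartheta|\le j\}$. Apply
Proposition~\ref{prop:existence} to the filtration $(\cF_{\vartheta+t})$, the
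Wiener process $W_{\vartheta+t}-W_\vartheta$ and the initial value
$\one_{\Omega_j}(u_\vartheta,q_\vartheta)$. On $\Omega_j$ this continues the
solution for a time $\vartheta'>0$. The continued $q$ is $C^1$, since both
one-sided derivatives at $\vartheta$ equal $R(u_\vartheta)$. Hence
$\vartheta+\one_{\Omega_j}\vartheta'\in\cT$. The sets $\Omega_j$ exhaust
$\Omega$, and the claim follows.

So $\tau>0$, and $\tau$ is predictable because $(\vartheta_k)$ announces it. The
solutions on the intervals $\lb0,\vartheta_k\rb$ define a local solution on
$\lb0,\tau\lb$. Given another local solution, on $\lb0,\tilde\tau\lb$, the
bounded stopping times announcing $\tilde\tau$ belong to $\cT$. Thus
$\tilde\tau\le\tau$, and the two solutions coincide by
Proposition~\ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Now the proof of Lemma~\ref{lem:coef} gives, for all $u\in E$ and $q\in\R$,
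\[
 \|B(u)\|_{L^2}+\|C(u,q)\|_{\HS(U,H^1_0)}\le K(1+\|u\|_E).
\]
Let $u$ be the fixed point from the proof of Proposition~\ref{prop:existence}.
Since $\|\pi u\|_E\le\|u\|_E$, estimate \eqref{eq:linear} and Gronwall's lemma
bound $\EE\sup_{t\le T}\|u_t\|_E^8$ independently of $n$. The time $\vartheta$ in
\eqref{eq:exit} is smaller than $\tau$, so
$\PP[\tau\le T]\le\PP[\vartheta<T]\le Kn^{-8}$. Let $n\to\infty$ and then
$T\to\infty$.
\end{proof}

\begin{rmk}
In the setting of Theorem~\ref{thm:main}, the times \eqref{eq:exit} belong to
$\cT$ for all $T$ and all large $n$. Hence $\theta_{x_*}v$ is $D$-continuous for
as long as $\|v_t\|_{H^1(\R)}+\|v_t'\|_\infty$ stays bounded, and this quantity
is unbounded on $[0,\tau)$ whenever $\tau<\infty$.
\end{rmk}

\end{document}
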